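\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem*{theorem-n}{Main Theorem}
\newtheorem{fact}[defn]{Fact}
\newtheorem{concl}[defn]{Conclusion}
\newtheorem{conv}[defn]{Convention}
\newtheorem{claim}[defn]{Claim}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{obs}[defn]{Observation}
\newtheorem{disc}[defn]{Discussion}

\newcommand{\step}[1]{\vspace{2mm}\noindent\emph{#1}}
\newcommand{\de}{\mathcal{D}}
\newcommand{\sys}{{\overline{\mathcal{D}}}}
\newcommand{\hh}{\mathfrak{H}}
\newcommand{\mm}{\mathfrak{M}}
\newcommand{\vp}{\varphi}
\newcommand{\rstr}{{\upharpoonright}}
\newcommand{\lcf}{\operatorname{lcf}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\dom}{\operatorname{dom}}

\title[Simplicity and limits of regular ultrapowers]{Simplicity and limits of regular ultrapowers,\\ without large cardinals}
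\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming a supercompact cardinal, Malliaris and Shelah built a regular ultrafilter which saturates exactly the simple theories. We prove in ZFC that the same dividing line is detected by a directed system of regular ultrafilters. For $\lambda=(2^{\aleph_0})^+$ there is a $\lambda^+$-directed system of regular ultrafilters on $\lambda$ such that, for every model $M$ in a countable language, the limit of the ultrapowers of $M$ is $\lambda^+$-saturated if and only if $Th(M)$ is simple. A partition property of types over a countably closed elementary submodel takes the place of the large cardinal. We also prove that a $2^\kappa$-flexible ultrafilter has $\lcf(\aleph_0,\de)>\kappa$. Thus on a singular strong limit cardinal $\lambda$, flexibility implies $\lcf(\aleph_0,\de)\geq\lambda^+$.
\end{abstract}

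\maketitle

\section{Introduction}

Keisler's order \cite{keisler} compares countable theories by asking which regular ultrafilters saturate them. To show that a class of theories is a dividing line, one has to build an ultrafilter which realizes all small types arising in that class while omitting others.

For the simple theories this has so far required large cardinals. An ultrafilter which saturates a non-low theory must be flexible \cite{mm4}, and some simple theories are not low. In \cite{MiSh:996} and \cite{MiSh:997}, Malliaris and Shelah used a measurable cardinal to obtain ultrafilters which are flexible but not good. In \cite{MiSh:1030} they used a supercompact cardinal to obtain one which saturates exactly the simple theories, and raised the problem of removing this hypothesis. Ulrich \cite{ulrich-low} showed in ZFC that the smaller class of low theories is a dividing line. There are also ZFC separations in the interpretability order \cite{MiSh:new}, but they use generalized Ehrenfeucht--Mostowski models in place of ultrapowers.

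Here we remove the large cardinal, at the price of passing from one regular ultrapower to a direct limit of regular ultrapowers.

\begin{theorem-n}
Let $\mu=\mu^{\aleph_0}$ be infinite and $\lambda=\mu^+$. There is a $\lambda^+$-directed system $\sys$ of regular ultrafilters on $\lambda$ such that for every model $M$ in a countable language, the limit $M^\sys$ of the ultrapowers of $M$ is $\lambda^+$-saturated if and only if $Th(M)$ is simple.
\end{theorem-n}

These limits are limit ultrapowers in the sense of Keisler \cite{keisler-limit}, of a special kind. Every set of $\lambda$ parameters lies in a single regular ultrapower on $\lambda$, and saturation depends only on the theory of $M$. We do \emph{not} obtain a single ultrafilter. So we fall short of showing in ZFC that simplicity is a dividing line in Keisler's order itself; see Discussion \ref{d:open}.

Our second result concerns single ultrafilters. It is shown in \cite{MiSh:997} that a flexible ultrafilter makes every infinite pseudofinite set large. We prove that enough flexibility also makes the lower cofinality of $\aleph_0$ large.

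The results and methods are described in \S\ref{s:description}, and \S\ref{s:background} gives background. The Main Theorem is proved in \S\ref{s:centered}--\S\ref{s:main}. The last section, on flexibility, can be read independently. All proofs are in ZFC.

\section{Description of results}\label{s:description}

\step{A substitute for countable completeness.}
Fix a countably closed elementary submodel $\mm$ of size $\mu$ of a large fragment of the universe. The sets in $\mm$ which contain a given tuple form a countably complete ultrafilter on the sets of $\mm$. There are only countably many finite patterns of equalities among tuples. Hence some member $S$ of this ultrafilter has as few patterns as possible, and by elementarity \emph{every} partition of $S$ into $\mu$ pieces has a piece in which all these patterns occur (Claim \ref{c:indiv}). This is all we need from countable completeness.

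\step{Realizing types while omitting one.}
We build an elementary extension $N$ of $H(\lambda^+)$, one generator at a time. Each generator is labelled by a standard set, its anchor. We maintain that copies of any finite tuple of generators can be amalgamated, overlapping in the same way as copies of their anchors. There are integers $n_\delta\in N$, for $\delta<\mu^+$, which are shared by all copies, whereas the ordinals $\delta$ are not. So no function in $N$ sends each $n_\delta$ to $\delta$, and this prevents saturation of every non-simple theory. On the other hand, a type may be realized whenever its copies fall into $\mu$ consistent families. The independence theorem gives this for types in simple theories. A separate colouring lets us put any $\lambda$ elements into one regular ultrapower.

The construction works whenever $\mu<\lambda\leq 2^\mu$. It gives a system which is $\lambda$-flexible and does not $\mu^{++}$-saturate any non-simple theory (Theorem \ref{t:main}). This is a ZFC analogue, for systems, of the theorem proved in \cite{MiSh:997} from a measurable cardinal.

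\step{Flexibility and lower cofinality.}
Theorem \ref{t:lcf} says that modulo a $2^\kappa$-flexible ultrafilter, any $\kappa$ nonstandard integers have a nonstandard lower bound. The proof covers the branches of a tree by very small pseudofinite sets, and then finds a branch which avoids all the accidents of finite size. For singular strong limit $\lambda$ this gives the implication $(4)\rightarrow(2)$ between the properties of ultrafilters listed in \cite[\S3.2]{MiSh:997}, where $(4)\rightarrow(1)$ is proved.

\section{Background: limits of ultrapowers, simple theories}\label{s:background}

All languages are countable and all theories are complete.

\subsection{Ultrafilters and their limits}
An ultrafilter $\de$ on $\lambda$ is \emph{regular} if it contains sets $X_\xi$, $\xi<\lambda$, such that each point belongs to only finitely many of them. If $\de$ is an ultrafilter on $I$, call $n:I\to\omega$ \emph{nonstandard} if $\{t:n(t)>k\}\in\de$ for all $k<\omega$. We say $\de$ is \emph{$\lambda$-regular below $n$} if there are $X_\xi\in\de$, $\xi<\lambda$, with each $t$ in at most $n(t)$ of them. It is \emph{$\lambda$-flexible} if this holds for every nonstandard $n$ \cite{mm4}. For countably incomplete $\de$, $\lcf(\aleph_0,\de)$ is the coinitiality of the nonstandard part of $(\omega,<)^I/\de$.

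\begin{defn}
A \emph{$\lambda^+$-directed system of regular ultrafilters on $\lambda$} consists of:
\begin{enumerate}
\item a preorder $J$ in which every set of size $\leq\lambda$ has an upper bound;
\item a regular ultrafilter $\de_d$ on $\lambda$ for each $d\in J$;
\item for $c\leq d$, a map $\pi_{dc}:\lambda\to\lambda$ projecting $\de_d$ to $\de_c$, where $\pi_{dd}$ is the identity mod $\de_d$, and $\pi_{dc}\circ\pi_{ed}=\pi_{ec}$ mod $\de_e$ for $c\leq d\leq e$.
\end{enumerate}
Given such a system $\sys$ and a model $M$, let $M^\sys$ be the direct limit of the ultrapowers $M^\lambda/\de_d$ under the elementary embeddings $f/\de_c\mapsto (f\circ\pi_{dc})/\de_d$. Call $\sys$ \emph{flexible} if each nonstandard element of $(\omega,<)^\sys$ has the form $n/\de_d$, where $\de_d$ is $\lambda$-regular below $n$.
\end{defn}

Keisler's argument \cite{keisler} that the base model is irrelevant applies here too.

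\begin{obs}\label{o:theory}
If $M\equiv M'$ and $(M')^\sys$ is $\lambda^+$-saturated, then so is $M^\sys$. The same holds for $\kappa^+$-saturation, for any infinite $\kappa\leq\lambda$.
\end{obs}

\begin{proof}
Let $p=\{\vp_\xi(x,a_\xi):\xi<\kappa\}$ be finitely satisfiable in $M^\sys$. Its parameters lie in some $M^\lambda/\de_c$. Let the sets $X_\xi\in\de_c$ witness regularity, and put $u_t=\{\xi<\kappa:t\in X_\xi\}$. For each $t$ choose $a'_\xi(t)$ in $M'$ so that the same subsets of the finite set $u_t$ index satisfiable sets of formulas in $M$ and in $M'$. The resulting type over $(M')^\lambda/\de_c$ is finitely satisfiable, so it is realized by some $b'/\de_d$ with $d\geq c$. Given $t<\lambda$, write $t'=\pi_{dc}(t)$. Choose $b(t)\in M$ satisfying $\vp_\xi(x,a_\xi(t'))$ for all those $\xi\in u_{t'}$ for which $M'\models\vp_\xi(b'(t),a'_\xi(t'))$. Then $b/\de_d$ realizes $p$.
\end{proof}

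\subsection{Simple and non-simple theories}

\begin{fact}[\cite{Sh:93}, \cite{kim}, \cite{kp}]\label{f:simple}
In a simple theory, nonforking has finite character, extension, monotonicity, symmetry and transitivity. The type of a finite tuple over $A$ does not fork over some countable subset of $A$. The independence theorem holds: if $R\subseteq A\cap B$ is a model, $A$ and $B$ are independent over $R$, and $p\in S(A)$, $q\in S(B)$ are nonforking extensions of the same type over $R$, then $p\cup q$ is consistent and does not fork over $R$.
\end{fact}

\begin{fact}[{\cite[III.7.11]{Sh:c}}]\label{f:tree}
If $T$ is not simple then it has $TP_1$ or $TP_2$. Hence for each infinite $\lambda$ there are a formula $\vp(x,y)$, a model $M\models T$ with universe $\lambda$, and tuples $a_\eta$ in $M$ for $\eta\in{}^{<\omega}\lambda$, such that:
\begin{enumerate}
\item $\{\vp(x,a_\eta):\eta\in C\}$ is consistent whenever $C$ is a chain;
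\item $\vp(x,a_\eta)\wedge\vp(x,a_\nu)$ is inconsistent whenever $\eta\neq\nu$ have the same length.
\end{enumerate}
\end{fact}

For $TP_1$ the second sentence is immediate by compactness. For $TP_2$, let $a_\eta$ be the entry of the array whose row is the length of $\eta$ and whose column is the last term of $\eta$.

\section{Nonforking formulas over $\mu^+$ parameters form $\mu$ consistent sets}\label{s:centered}

\begin{defn}
A simple theory $T$ is \emph{$(\lambda,\mu)$-centered} if whenever $M_0\preceq A\models T$, with $M_0$ countable and $|A|\leq\lambda$, the formulas $\vp(x,a)$ over $A$ which do not fork over $M_0$ can be partitioned into at most $\mu$ consistent sets.
\end{defn}

The next claim is not new. It is a form of the theorem that simple theories are explicitly simple \cite{MiSh:1030}; see also \cite{Sh:93}, \cite{ulrich-low} and \cite{ShUl}. We include a proof of the version we use.

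\begin{claim}\label{c:centered}
If $\mu=\mu^{\aleph_0}$, then every simple theory is $(\mu^+,\mu)$-centered.
\end{claim}

\begin{proof}
We may assume that $A$ has universe $\mu^+$. For each $\gamma<\mu^+$ choose an injection $e_\gamma:\gamma\to\mu$, and a countable $B_\gamma\subseteq\gamma$ such that $\tp(\gamma/\{\beta:\beta<\gamma\})$ does not fork over $B_\gamma$. Call $w\subseteq A$ \emph{closed} if it contains $M_0$, is closed under a fixed set of Skolem functions, and for each $\gamma\in w$ we have
\[ B_\gamma\subseteq w,\qquad \beta\in w\iff e_\gamma(\beta)\in w\quad\text{for }\beta<\gamma.\]
Every countable set is contained in a countable closed set. If $w,w'$ are closed and $w\cap\mu=w'\cap\mu$, then $w\cap w'$ is an initial segment of each.

\step{Step 1: If $X$ and $Y$ are unions of closed sets, they are independent over $X\cap Y$.}
Let $X_\gamma=X\cap\gamma$, $Y_\gamma=Y\cap\gamma$ and $Z_\gamma=X_\gamma\cap Y_\gamma$. We show by induction that $X_\gamma$ and $Y_\gamma$ are independent over $Z_\gamma$. Limit stages follow from finite character. To pass from $\gamma$ to $\gamma+1$ we may assume by symmetry that $\gamma\in X$. Since $B_\gamma\subseteq X_\gamma$, the element $\gamma$ is independent from $Y_\gamma$ over $X_\gamma$. By transitivity $X_{\gamma+1}$ is independent from $Y_\gamma$ over $Z_\gamma$. This suffices if $\gamma\notin Y$. If $\gamma\in Y$, move $\gamma$ into the base.

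\step{Step 2: The partition.}
For each of our formulas choose a countable closed $w$ containing its parameters, and $q\in S(w)$ which contains it and does not fork over $M_0$. Colour the formula by $w\cap\mu$, the order type of $w$, and the complete type of a realization of $q$ followed by the increasing enumeration of $w$. There are at most $\mu^{\aleph_0}=\mu$ colours.

Suppose $(w_\ell,q_\ell)$, $\ell\leq k$, have the same colour. We show by induction on $k$ that $\bigcup_\ell q_\ell$ extends to a type which does not fork over $M_0$. Let $k>0$, $X=\bigcup_{\ell<k}w_\ell$, and let $p\in S(X)$ be given by the inductive hypothesis. The sets $w_k\cap w_\ell$ are initial segments of $w_k$, so $R=w_k\cap X$ equals $w_k\cap w_\ell$ for some $\ell<k$. Thus $R$ is a model containing $M_0$. It is a common initial segment of $w_k$ and $w_\ell$, so $q_k\rstr R=q_\ell\rstr R=p\rstr R$. By Step 1 and the independence theorem, $p\cup q_k$ has a completion which does not fork over $R$. By transitivity it does not fork over $M_0$.
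\end{proof}

\section{Indivisible sets and anchored models}\label{s:anchored}

\begin{conv}\label{conv}
Through \S\ref{s:main}, fix the following.
\begin{enumerate}
\item Infinite cardinals with $\mu=\mu^{\aleph_0}<\lambda\leq2^\mu$.
\item An enumeration $\langle h_t:t<\lambda\rangle$ of the finite partial functions from $\lambda$ to $\lambda$.
\item The set $H=H(\lambda^+)$, and an expansion $\hh$ of $(H,\in)$ in a countable language, with Skolem functions and with constants for $\lambda$ and $\langle h_t:t<\lambda\rangle$.
\item A large regular $\chi$ and $\mm\prec(H(\chi),\in)$ such that $\hh\in\mm$, $\mu+1\subseteq\mm$, $|\mm|=\mu$, and $\mm$ is closed under countable sequences.
\end{enumerate}
\end{conv}

\subsection{Indivisible sets}
A \emph{neighbourhood} of $a\in H^n$ is a set $S\in\mm$ with $a\in S\subseteq H^n$. The neighbourhoods of $a$ are closed under countable intersections. Images and preimages of neighbourhoods under coordinate projections are again neighbourhoods of the corresponding tuples.

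The \emph{pattern} of a finite sequence $u^0,\dots,u^{k-1}$ from $H^n$ consists of $k$ and the set $\{(i,\ell,m):u^\ell_i=u^m_i\}$. Let $\age(S)$ be the set of patterns of finite sequences from $S$. Call $S$ \emph{indivisible} if for every colouring of $S$ by $\mu$ colours, some colour class has the same age as $S$. This is age-indivisibility, as in the theory of relations \cite{fraisse}, but with $\mu$ colours.

\begin{claim}\label{c:indiv}
Every neighbourhood of $a$ contains an indivisible neighbourhood of $a$.
\end{claim}

\begin{proof}
There are countably many patterns. For each pattern which is omitted by some neighbourhood of $a$, choose such a neighbourhood. Let $S$ be the intersection of these with the given neighbourhood. Then every neighbourhood $S'\subseteq S$ of $a$ has $\age(S')=\age(S)$.

If $S$ is not indivisible, then by elementarity some $f:S\to\mu$ in $\mm$ witnesses this. As $f(a)\in\mu\subseteq\mm$, the colour class of $a$ is a neighbourhood of $a$. So it has the same age as $S$, a contradiction.
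\end{proof}

Note that the conclusion applies to all colourings, including those not in $\mm$.

\subsection{Anchored models}

\begin{defn}
An \emph{anchored model} is an elementary extension $N$ of $\hh$, together with a family $\langle (b_z,a_z):z\in Z\rangle$ such that:
\begin{enumerate}
\item $N$ is the Skolem hull of the \emph{generators} $b_z$;
\item each \emph{anchor} $a_z$ belongs to $H$;
\item $H\subseteq Z$, and $b_v=a_v=v$ for $v\in H$.
\end{enumerate}
For a finite sequence $t=(z_0,\dots,z_{n-1})$ from $Z$, write $b_t$ and $a_t$ for the corresponding tuples. Given $S\subseteq H^n$, an \emph{$S$-amalgam for $t$} is a family $\langle b^u:u\in S\rangle$ of $n$-tuples, in some model of $Th(\hh)$, such that for all $u,u'\in S$ and $i<n$:
\begin{enumerate}
\item[(i)] $b^u$ realizes $\tp^N(b_t)$;
\item[(ii)] if $u_i=u'_i$ then $b^u_i=b^{u'}_i$;
\item[(iii)] if $z_i\in H$ and $u_i\neq u'_i$ then $b^u_i\neq b^{u'}_i$.
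\end{enumerate}
Call $N$ \emph{amalgamable} if every finite $t$ has an $S$-amalgam for some neighbourhood $S$ of $a_t$.
\end{defn}

When $s$ is a subsequence of $t$, or a single term of it, we write $u_s$ and $b^u_s$ for the corresponding coordinates. By (ii), $b^u_s$ depends only on $u_s$. Extensions of anchored models keep the old generators and their anchors. Since amalgamability concerns finitely many generators at a time, it is preserved by unions of elementary chains.

\begin{claim}\label{c:base}
There is an amalgamable $N_0$ whose generators include a strictly increasing sequence $\langle n_\delta:\delta<\mu^+\rangle$ of elements of $\omega^{N_0}$, all with anchor $0$.
\end{claim}

\begin{proof}
Let $\mathcal U$ be a nonprincipal ultrafilter on $\omega$. Let $N_0$ be generated by $H$ and the $n_\delta$, where for $\delta_1<\dots<\delta_m$ and $v$ a tuple from $H$,
\[ N_0\models\vp(v,n_{\delta_1},\dots,n_{\delta_m})\iff(\forall^{\mathcal U}k_1)\cdots(\forall^{\mathcal U}k_m)\ \hh\models\vp(v,k_1,\dots,k_m).\]
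Natural numbers are definable, so the right side depends only on $\tp(v)$. This type is countable and hence belongs to $\mm$. So $S=\{(v',0,\dots,0):\tp(v')=\tp(v)\}$ is a neighbourhood of the anchors of $(v,n_{\delta_1},\dots,n_{\delta_m})$. The tuples $(v',n_{\delta_1},\dots,n_{\delta_m})$ form an $S$-amalgam.
\end{proof}

\begin{claim}\label{c:omit}
Let $N$ be an amalgamable extension of $N_0$. No function definable with parameters in $N$ sends $n_\delta$ to $\delta$ for all $\delta<\mu^+$.
\end{claim}

\begin{proof}
Otherwise there are a Skolem term $\tau$ and a finite $s$ with $\tau(b_s,n_\delta)=\delta$ for all $\delta<\mu^+$. As $|\mm|=\mu$, we may choose $\delta<\mu^+$ which is not of the form $F(a_s)$ for a function $F\in\mm$. Let $S$ be a neighbourhood of $(a_s,0,\delta)$ which has an amalgam for the generators $(b_s,n_\delta,\delta)$. We may assume the middle coordinate is $0$ throughout $S$.

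By the choice of $\delta$, the last coordinate is not a function of the $s$-coordinates on $S$. So there are $u,u'\in S$ which differ only in the last coordinate. By (ii), $b^u$ and $b^{u'}$ agree except possibly in the last coordinate. By (i) they agree there too, since it is computed by $\tau$. This contradicts (iii).
\end{proof}

\subsection{Adding a generator}
Let $N$ be amalgamable, and let $c\in H$ be the intended anchor of a new generator. Every formula with parameters in $N$ can be written as $\vp(x,b_t)$ for all sufficiently long finite $t$.

\begin{defn}
Let $t$ have length $n$ and let $S\subseteq H\times H^n$. A \emph{solution of $\vp(x,b_t)$ over $S$} consists of an amalgam $\langle b^u\rangle$ for $t$, indexed by the projection of $S$ to $H^n$, and elements $x^{c'}$ of the same model, such that $\vp(x^{c'},b^u)$ holds for all $(c',u)\in S$.

A formula over $N$ is \emph{$c$-large} if for all sufficiently long finite $t$ it has a solution over some neighbourhood of $(c,a_t)$.
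\end{defn}

A solution for $t$ projects to a solution for any subsequence over which the formula is defined. So a formula which is not $c$-large fails the condition for all sufficiently long $t$. By (i), any consequence in $N$ of a $c$-large formula is $c$-large, and a $c$-large formula is satisfiable in $N$.

\begin{obs}\label{o:age}
If $\vp(x,b_t)$ has a solution over $S'$ and $\age(S)\subseteq\age(S')$, then it has a solution over $S$.
\end{obs}

\begin{proof}
The requirements on a solution are first-order. Those concerning finitely many members of $S$ depend only on their pattern. Apply compactness.
\end{proof}

\begin{claim}\label{c:prime}
If $\vp_0\vee\vp_1$ is $c$-large, then $\vp_0$ or $\vp_1$ is $c$-large.
\end{claim}

\begin{proof}
Suppose not. Take $t$ so long that neither $\vp_\ell$ has a solution over any neighbourhood of $(c,a_t)$. The disjunction has a solution over a neighbourhood $S$, which by Claim \ref{c:indiv} we may take to be indivisible. Colour $(c',u)\in S$ by the least $\ell$ such that $\vp_\ell(x^{c'},b^u)$ holds. Some colour class has the same age as $S$. By Observation \ref{o:age}, the corresponding $\vp_\ell$ has a solution over $S$, a contradiction.
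\end{proof}

\begin{lemma}\label{l:extend}
Let $\Sigma(x)$ be a set of formulas over $N$ all of whose finite conjunctions are $c$-large. Then $N$ has an amalgamable extension with one new generator, which has anchor $c$ and realizes $\Sigma$.
\end{lemma}

\begin{proof}
By Claim \ref{c:prime}, $\Sigma\cup\{\neg\vp:\vp\text{ is not $c$-large}\}$ is finitely satisfiable. Extend it to a complete type $q$ over $N$. Every formula in $q$ is $c$-large. Adjoin a realization $b$ of $q$, with anchor $c$, and take the Skolem hull.

Let $t$ be a finite sequence of old indices. Each of the countably many formulas in $q\rstr b_t$ has a solution over some neighbourhood of $(c,a_t)$. Let $S$ be the intersection of these neighbourhoods. As $q\rstr b_t$ is closed under conjunction, compactness gives an $S$-amalgam for $(b,b_t)$.
\end{proof}

We will verify largeness by the following criterion.

\begin{claim}\label{c:criterion}
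Suppose that for all sufficiently long finite $t$ there are a neighbourhood $S$ of $(c,a_t)$, an amalgam $\langle b^u\rangle$ for $t$ indexed by the projection of $S$, and a colouring $f:S\to\mu$, such that
\[\{\vp(x,b^u):(c',u)\in S,\ f(c',u)=i\}\]
is finitely satisfiable for each $c'$ and each $i<\mu$. Then $\vp(x,b_t)$ is $c$-large.
\end{claim}

\begin{proof}
Shrink $S$ to an indivisible neighbourhood, and let $S'$ be a colour class with the same age. In an elementary extension of the model containing the amalgam, choose for each $c'$ an element $x^{c'}$ satisfying $\vp(x,b^u)$ for all $(c',u)\in S'$. This is a solution over $S'$. By Observation \ref{o:age} there is one over $S$.
\end{proof}

\section{Types which can be realized in amalgamable models}\label{s:types}

Throughout this section $N$ is amalgamable. For a structure $M\in H$ whose universe is a subset of $\lambda$, let $M^N$ be the elementary extension of $M$ which $N$ interprets from the parameter $M$.

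\begin{claim}\label{c:small}
Every type over at most $\mu$ elements of $N$ is realized in an amalgamable extension of $N$.
\end{claim}

\begin{proof}
Choose $z_i$, $i<\mu$, so that the $b_{z_i}$ generate the parameters, and let $c=\langle a_{z_i}:i<\mu\rangle$. A formula $\vp$ of the type involves $b_{z_i}$ only for $i$ in some finite $w\subseteq\mu$, and $w\in\mm$. Given a long enough $t$, we may therefore choose a neighbourhood $S$ of $(c,a_t)$, with an amalgam, in which $u_{z_i}=c'(i)$ for all $(c',u)\in S$ and $i\in w$. For fixed $c'$, all the corresponding instances of $\vp$ are then the same satisfiable formula. Apply Claim \ref{c:criterion}, with one colour, and Lemma \ref{l:extend}.
\end{proof}

\begin{claim}\label{c:flex}
If $n\in\omega^N$ is nonstandard, then some amalgamable extension has an element $y$ such that ``$y\subseteq\lambda$ and $|y|\leq n$'' holds, and $\xi\in y$ for every standard $\xi<\lambda$.
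\end{claim}

\begin{proof}
Write $n=\tau(b_s)$ and let $c=a_s$. Use neighbourhoods $S$ in which $u_s=c'$ for all $(c',u)\in S$. For fixed $c'$, all instances of a formula of the type have the same nonstandard bound on $|y|$, and each asks for finitely many elements to belong to $y$. So they are finitely satisfiable. Apply Claim \ref{c:criterion} and Lemma \ref{l:extend}.
\end{proof}

\begin{claim}\label{c:simple}
Suppose $Th(M)$ is simple and $(\lambda,\mu)$-centered. Then every type of $M^N$ over at most $\lambda$ parameters is realized in an amalgamable extension of $N$.
\end{claim}

\begin{proof}
We may assume the type $p$ is complete over some $A\preceq M^N$ with $|A|\leq\lambda$. Choose a countable $M_0\preceq A$ over which $p$ does not fork. Choose $z_\xi$, $\xi<\lambda$, so that $z_0=M$, the hull of the $b_{z_i}$ for $i<\omega$ contains $M_0$, and the hull of all the $b_{z_\xi}$ contains $A$. Let $c=\langle a_{z_\xi}:\xi<\lambda\rangle$. By Lemma \ref{l:extend} it suffices to show that each $\psi(x,e)\in p$ is $c$-large. Write $e=\tau(b_s)$, where $s$ is a finite sequence of the $z_\xi$ which includes $z_0$. Let $t$ extend $s$.

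\step{Step 1: An amalgam over copies of $M_0$.}
For $m<\omega$ let $S_m$ be a neighbourhood of $(a_t,a_{z_0},\dots,a_{z_{m-1}})$ which has an amalgam. Let $S$ consist of all $(c',u)$ such that:
\begin{itemize}
\item $c'$ is a sequence of length $\lambda$ whose range contains each coordinate of $u_s$;
\item $(u,c'(0),\dots,c'(m-1))\in S_m$ for all $m<\omega$.
\end{itemize}
As $\mm$ is countably closed, $S$ is a neighbourhood of $(c,a_t)$. By compactness there is an amalgam $\langle b^u\rangle$ for $t$, together with $\omega$-sequences $d^{c'}$, such that
\[ (b^u,d^{c'})\text{ realizes }\tp^N(b_t,\langle b_{z_i}:i<\omega\rangle)\qquad\text{for all }(c',u)\in S.\]
Indeed, any finite part of these requirements is met by the amalgam over some $S_m$.

\step{Step 2: The colouring.}
Fix $c'$. The sequence $d^{c'}$ determines a model $M^{c'}\equiv M$, and a copy $M_0^{c'}\preceq M^{c'}$ of $M_0$. If $(c',u)\in S$, then $(\tau(b^u_s),M_0^{c'})$ has the same type as $(e,M_0)$. So $\psi(x,\tau(b^u_s))$ does not fork over $M_0^{c'}$. Moreover $b^u_s$ depends only on $u_s$, whose coordinates lie in the range of $c'$. So there are at most $\lambda$ of these formulas. By hypothesis they can be divided into $\mu$ consistent sets. Doing this for each $c'$ gives a colouring of $S$ as required in Claim \ref{c:criterion}.
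\end{proof}

The next claim is what makes our model a $\lambda^+$-directed limit of regular ultrapowers. It provides functions \emph{from} the standard ordinals to arbitrary elements, while Claim \ref{c:omit} forbids one in the other direction.

\begin{claim}\label{c:code}
Let $e_\xi\in\lambda^N$ for $\xi<\lambda$. Some amalgamable extension $N'$ has an element $d\in\lambda^{N'}$ such that $\xi\in\dom(h_d)$ and $h_d(\xi)=e_\xi$ for every standard $\xi<\lambda$.
\end{claim}

\begin{proof}
Write $e_\xi=\tau_\xi(b_{s_\xi})$ and let $c=\langle a_{s_\xi}:\xi<\lambda\rangle$. For finite $w\subseteq\lambda$ we show that the formula
\[ x\in\lambda\ \wedge\ \bigwedge_{\xi\in w}(\xi,e_\xi)\in h_x\]
is $c$-large. Let $t$ include each $\xi\in w$ and each $s_\xi$ for $\xi\in w$. Choose a neighbourhood $S$ of $(c,a_t)$, with an amalgam, such that
\[ u_\xi<\lambda\quad\text{and}\quad u_{s_\xi}=c'(u_\xi)\qquad\text{for all }(c',u)\in S,\ \xi\in w.\]
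The set $Y$ of all $b^u_\xi$ with $\xi\in w$ has size at most $\lambda\leq2^\mu$. Fix an injection $r:Y\to{}^\mu2$. For each $u$, the elements $b^u_\xi$, $\xi\in w$, are distinct by (i). So there is a finite $v\subseteq\mu$ on which the functions $r(b^u_\xi)$ have distinct restrictions. Colour $(c',u)$ by such a $v$ together with $\langle r(b^u_\xi)\rstr v:\xi\in w\rangle$. This uses at most $\mu$ colours.

Suppose $(c',u)$ and $(c',u')$ have the same colour, and $b^u_\xi=b^{u'}_\zeta$ with $\xi,\zeta\in w$. By the colouring, $\xi=\zeta$. By (iii), $u_\xi=u'_\xi$, and so $u_{s_\xi}=u'_{s_\xi}$. By (ii), $\tau_\xi(b^u_{s_\xi})=\tau_\xi(b^{u'}_{s_\xi})$. Thus for fixed $c'$ and a fixed colour, the pairs required to belong to $h_x$ form a function. Each finite part of it is of the form $h_x$. Apply Claim \ref{c:criterion} and Lemma \ref{l:extend}.
\end{proof}

\section{A system which saturates exactly the simple theories}\label{s:main}

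\begin{theorem}\label{t:main}
Let $\mu=\mu^{\aleph_0}<\lambda\leq2^\mu$. There is a $\lambda^+$-directed system $\sys$ of regular ultrafilters on $\lambda$ which is flexible, and such that for every model $M$:
\begin{enumerate}
\item $M^\sys$ is $\mu^+$-saturated;
\item if $Th(M)$ is simple and $(\lambda,\mu)$-centered, then $M^\sys$ is $\lambda^+$-saturated;
\item if $Th(M)$ is not simple, then $M^\sys$ is not $\mu^{++}$-saturated.
\end{enumerate}
\end{theorem}

\begin{proof}
There are three steps.

\step{Step 1: The model.}
Starting with $N_0$ from Claim \ref{c:base}, build a continuous elementary chain $\langle N_\alpha:\alpha<\lambda^+\rangle$ of amalgamable models. To obtain $N_{\alpha+1}$, list all instances of Claims \ref{c:small}--\ref{c:code} with parameters in $N_\alpha$, and apply these claims one after another, taking unions at limits. Let $N=\bigcup_\alpha N_\alpha$. Then $N$ is amalgamable. Any $\lambda$ parameters lie in some $N_\alpha$, so the elements promised by the four claims can be found in $N$ itself. In particular $N$ is $\mu^+$-saturated.

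\step{Step 2: The system.}
Let $J$ be the set of $d\in\lambda^N$ such that $\xi\in\dom(h_d)$ for all standard $\xi<\lambda$. For $d\in J$ let
\[\de_d=\{X\subseteq\lambda:N\models d\in X\}.\]
This is an ultrafilter on $\lambda$, and the sets $\{t:\xi\in\dom(h_t)\}$ show that it is regular. Put $c\leq d$ if $N\models\pi(d)=c$ for some standard $\pi:\lambda\to\lambda$, and let $\pi_{dc}$ be such a map. Two standard functions agree at $d$ exactly when they agree mod $\de_d$, so these maps commute as required.

By Claim \ref{c:code}, any $\lambda$ elements of $\lambda^N$ are values of standard functions at a single $d\in J$. Hence $J$ is $\lambda^+$-directed, and we have a system $\sys$. For the same reason, if $M\in H$ has universe contained in $\lambda$, the elementary embeddings $f/\de_d\mapsto f(d)$ induce an isomorphism from $M^\sys$ onto $M^N$.

Every theory has such a model $M$. So (1) and (2) follow from Step 1 and Observation \ref{o:theory}. For flexibility, let $n\in\omega^N$ be nonstandard and let $y\in N$ be as in Claim \ref{c:flex}. Finite subsets of $\lambda$ are coded by ordinals below $\lambda$, so $n=f(d)$ and $y=g(d)$ for some $d\in J$ and standard $f:\lambda\to\omega$, $g:\lambda\to[\lambda]^{<\aleph_0}$. The sets $\{t:\xi\in g(t),\ |g(t)|\leq f(t)\}$ show that $\de_d$ is $\lambda$-regular below $f$.

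\step{Step 3: An omitted type.}
Let $T$ be non-simple, and take $\vp$, $M$ and $\langle a_\eta\rangle$ from Fact \ref{f:tree}. These objects belong to $H$. By induction on $\delta<\mu^+$ choose $\eta_\delta\in({}^{<\omega}\lambda)^N$ of length $n_\delta+1$, extending all earlier $\eta_\epsilon$, with $\eta_\delta(n_\delta)=\delta$. These requirements are finitely satisfiable because the $n_\delta$ increase, and they can be met because $N$ is $\mu^+$-saturated.

By Fact \ref{f:tree}(1), the set $\{\vp(x,a_{\eta_\delta}):\delta<\mu^+\}$ is finitely satisfiable in $M^N$. Suppose $b$ realizes it. By Fact \ref{f:tree}(2), for each $n\in\omega^N$ there is at most one $\eta$ of length $n+1$ with $\vp(b,a_\eta)$. Let $g(n)$ be its last term if it exists, and $0$ otherwise. Then $g$ is definable in $N$, and $g(n_\delta)=\delta$ for all $\delta<\mu^+$. This contradicts Claim \ref{c:omit}. So $M^\sys$ is not $\mu^{++}$-saturated, and (3) follows from Observation \ref{o:theory}.
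\end{proof}

\begin{proof}[Proof of the Main Theorem]
Apply Theorem \ref{t:main} with $\lambda=\mu^+$. By Claim \ref{c:centered}, clause (2) covers every simple theory.
\end{proof}

\begin{disc}\label{d:open}
\upshape
To obtain a single ultrafilter in this way, we would need all of $\lambda^N$ to be generated over $\hh$ by one element. Claim \ref{c:code} collects $\lambda$ elements at a time, and each new $d$ brings new types, including those given by new small nonstandard integers. We realize these only further along the system. We do not know how to close this process off in ZFC, nor whether Keisler's order is unchanged when ultrafilters are replaced by $\lambda^+$-directed systems. By the Main Theorem, a positive answer to the latter question would show in ZFC that simplicity is a dividing line.
\end{disc}

\section{If $\de$ is $2^\kappa$-flexible then $\lcf(\aleph_0,\de)>\kappa$}\label{s:lcf}

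\begin{theorem}\label{t:lcf}
Let $\kappa$ be infinite and let $\de$ be a $2^\kappa$-flexible ultrafilter on $I$. If $n_\delta:I\to\omega$ is nonstandard for each $\delta<\kappa$, then there is a nonstandard $m$ with $m\leq n_\delta$ mod $\de$ for all $\delta<\kappa$.
\end{theorem}

\begin{proof}
Let $\Lambda={}^{\kappa+1}\omega_1$, so $|\Lambda|=2^\kappa$. By induction on $\delta\leq\kappa$ we choose an ordinal $f(\delta)<\omega_1$ and a nonstandard $m_\delta$. For $\delta<\kappa$ we also choose a nonstandard $k_\delta\leq n_\delta$, and sets $A_\delta(t)\subseteq\Lambda$ of size at most $k_\delta(t)$ for $t\in I$. We maintain:
\begin{itemize}
\item[$(*)$] if $\epsilon<\delta$, $k_\epsilon(t)=k_\delta(t)$, $g\in A_\epsilon(t)$ and $g'\in A_\delta(t)$, then $g\rstr(\delta+1)\neq g'\rstr(\delta+1)$.
\end{itemize}

\step{Step 1: Choosing $f(\delta)$ and $m_\delta$.}
For $\nu\in{}^{\delta+1}\omega_1$ and $k<\omega$ let
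\[B(\nu,k)=\{t\in I:\text{for some $\epsilon<\delta$, $k_\epsilon(t)=k$ and some $g\in A_\epsilon(t)$ extends $\nu$}\}.\]
Fix $t$ and $k$. By $(*)$, there is at most one $\epsilon<\delta$ such that $k_\epsilon(t)=k$ and some member of $A_\epsilon(t)$ extends $f\rstr\delta$. For this $\epsilon$ we have $|A_\epsilon(t)|\leq k$. So $t$ belongs to at most $k$ of the sets $B((f\rstr\delta)^\frown\langle i\rangle,k)$, $i<\omega_1$. Consequently at most $k$ of these sets belong to $\de$.

We may therefore choose $f(\delta)<\omega_1$ so that $B(f\rstr(\delta+1),k)\notin\de$ for every $k<\omega$. Then the function
\[m_\delta(t)=\min\big(\{n_0(t)\}\cup\{k:t\in B(f\rstr(\delta+1),k)\}\big)\]
is nonstandard.

\step{Step 2: Choosing $k_\delta$ and $A_\delta$.}
If $\delta<\kappa$, let $k_\delta=\max(0,\min(n_\delta,m_\delta)-1)$. This is nonstandard. By flexibility there are sets $s_\delta(t)\subseteq\Lambda$ of size at most $k_\delta(t)$ such that $\{t:g\in s_\delta(t)\}\in\de$ for every $g\in\Lambda$. Let
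\[A_\delta(t)=\{g\in s_\delta(t):t\notin B(g\rstr(\delta+1),k_\delta(t))\}.\]
This ensures $(*)$ and completes the induction.

\step{Step 3: The lower bound.}
We have built $f\in\Lambda$. Let $m=m_\kappa$ and fix $\delta<\kappa$. For $\de$-almost all $t$ we have $f\in s_\delta(t)$ and $k_\delta(t)<m_\delta(t)$. For such $t$, the definition of $m_\delta$ gives $t\notin B(f\rstr(\delta+1),k_\delta(t))$, so $f\in A_\delta(t)$. Hence $t\in B(f,k_\delta(t))$, and $m(t)\leq k_\delta(t)\leq n_\delta(t)$.
\end{proof}

\begin{concl}
Let $\de$ be a regular, $\lambda$-flexible ultrafilter on an uncountable cardinal $\lambda$.
\begin{enumerate}
\item If $2^{<\lambda}=\lambda$, then $\lcf(\aleph_0,\de)\geq\lambda$.
\item If $\lambda$ is a singular strong limit cardinal, then $\lcf(\aleph_0,\de)\geq\lambda^+$.
\end{enumerate}
\end{concl}

\begin{proof}
For (1), apply Theorem \ref{t:lcf} to each infinite $\kappa<\lambda$. For (2), note in addition that $\lcf(\aleph_0,\de)$ is regular.
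\end{proof}

\end{document}
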